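\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\RR}{\mathcal R}
\newcommand{\DD}{\mathcal D}
\newcommand{\VV}{\mathcal V}
\newcommand{\T}{\mathcal T}
\newcommand{\bq}{\mathbf q}
\newcommand{\teta}{\widetilde\eta}
\newcommand{\apair}[2]{\langle #1|#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[The preferred star product for a flag manifold]
{An Elementary Construction of the Preferred Star Product
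for the Cotangent Bundle of a Flag Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a flag manifold of a complex semisimple group $G$, and suppose
that the momentum functions generate the algebra $\RR$ of regular functions
on $T^*X$. R.~Brylinski proved that quantizing $\RR$ by differential
operators on half-forms yields an irreducible unitarizable representation of
$\g\oplus\g$, and that exactly one equivariant quantization map makes the
grading of $\RR$ orthogonal.

We give a short self-contained proof. The essential point is that no non-zero
twisted differential operator kills the half-density invariant under a
maximal compact subgroup. This was originally deduced from theorems of
Conze-Berline--Duflo and Vogan. We obtain it by evaluating at a point of $X$
and comparing two eigenvalues of the Casimir operator.
\end{abstract}

\maketitle

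\section{Introduction}\label{sec_intro}

To quantize a cotangent bundle equivariantly is to turn symbols into
differential operators by a rule that commutes with a given group of
symmetries of the base. Such rules were found for projective space by Lecomte
and Ovsienko \cite{LO}, and in the conformal case by Duval, Lecomte and
Ovsienko \cite{DLO}. For a flag manifold $X$ of a complex semisimple group
$G$, the algebraic form of the problem asks for an equivariant quantization
map $\bq$ from the algebra $\RR$ of regular functions on $T^*X$ to the algebra
$\DD$ of differential operators on half-forms.

Usually there are many such maps. When $\RR$ is generated by the momentum
functions, Brylinski \cite[Th.~6.1]{Br} singled out one of them by means of a
positive definite inner product on $\DD$. We recall her result as
Theorem~\ref{thm:main}. The inner product is pulled back from $L^2$
half-densities by the map $\Delta(A)=As$, where $s$ is the half-density fixed
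by a maximal compact subgroup of $G$. So everything depends on the injectivity
of $\Delta$. In \cite[\S8]{Br} a direct geometric proof of this is anticipated
but not given. The argument sketched there identifies $\Delta$ with a map
constructed by Conze-Berline and Duflo \cite{CD}, and then appeals to Vogan's
criterion \cite[Prop.~8.5]{Vo} for an induced module to embed in a produced
one.

In this paper we prove the whole theorem without these results. The idea is to
work at a single point of $X$. Let $e$ be evaluation of half-densities at that
point. The functionals $e\circ A$, $A\in\DD$, form a highest weight module,
and the Casimir operator shows at once that it is irreducible. The functionals
with $As=0$ form a submodule. This submodule does not contain $e$, because $s$
vanishes nowhere, and so it is zero. As the point was arbitrary, $\Delta$ is
injective (\S\ref{sec_inj}).

The rest of the proof becomes shorter too. Injectivity of $\Delta$ gives
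$\DD=\C\oplus[\DD,\DD]$, and the uniqueness of the inner product and the
irreducibility follow from this (\S\ref{sec_I}). The orthogonal splitting of
the order filtration can be written in terms of $[\DD,\DD]$ alone, so it has
all the required symmetries (\S\ref{sec_II}). We need no separate existence
proof for quantization maps, no Cartan involution of $\DD$ or $\RR$, and no
facts about nilpotent orbits. Our tools are Stokes' theorem and the textbook
theory of semisimple Lie groups and highest weights.

Several ingredients are due to others. The map $\Delta$, the form it defines,
the trace on $\DD$ and the use of the orthogonal splitting all come from
\cite{Br}; we reprove what we use. Karabegov \cite[\S3]{Ka} had earlier
studied maps like $\Delta$ for general twists, and had shown that their
kernels are two-sided ideals. The irreducibility statement in
Lemma~\ref{lem:casimir} is known. It belongs to the theory of generalized
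Verma modules (see \cite{Ja} and \cite{Vo}), where comparing Casimir
eigenvalues is a standard way to exclude singular vectors. Our contribution is
the direct passage from that lemma to the injectivity of $\Delta$, and the
streamlined deduction of the theorem.

For later developments, none of which we use, see Etingof and Stryker
\cite[\S3]{ES} for Kontsevich's general construction of star products from
traces, Gaiotto \cite{Ga} for positive traces arising from spherical vectors,
and Davis and Mason-Brown \cite{DM} for much more general unitarity theorems
proved with mixed Hodge modules.

\section{Symbols and quantization maps}\label{sec_setup}

Let $G$ be a connected complex semisimple group with Lie algebra $\g$. Let
$X$ be a generalized flag manifold of $G$. As in \cite{Br}, $G$ and $X$ are
the complexifications of a real form $G_\R$ and a flag manifold $X_\R$ of
$G_\R$. Write $\RR=\bigoplus_{d\ge0}\RR^d$ for the algebra of regular
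functions on $T^*X$, graded by degree along the fibers. Write $\DD$ for the
algebra of global algebraic differential operators on the locally defined
square root of the canonical bundle of $X$. (In \cite{Br} both algebras are
identified with their restrictions to the real locus.) Let $\DD_d$ be the
space of operators of order at most $d$, with $\DD_{-1}=0$. The principal
symbol embeds $\DD_d/\DD_{d-1}$ in $\RR^d$, and commutators induce the Poisson
bracket.

For $x\in\g$, write the holomorphic velocity field of the flow $\exp(-tx)$ in
local coordinates as $\sum a_j\partial_j$, where
$\partial_j=\partial/\partial z_j$. Its Lie derivative on half-forms is
\begin{equation}\label{eq:eta}
\eta^x=\sum_j a_j\partial_j+\frac12\sum_j(\partial_ja_j)\in\DD_1 .
\end{equation}
The map $x\mapsto\eta^x$ is a Lie algebra homomorphism. The symbol
$\mu^x\in\RR^1$ of $\eta^x$ is the momentum function of $x$. Our standing
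hypothesis is
\begin{equation}\label{eq:H}
\text{the functions $\mu^x$, $x\in\g$, generate $\RR$.}
\end{equation}
Call a product $\eta^{y_1}\cdots\eta^{y_m}$, $m\ge0$, a \emph{word of length
$m$}. By \eqref{eq:H}, the symbols of the words of length $d$ span $\RR^d$.
Hence $\DD_d/\DD_{d-1}=\RR^d$ and, by induction, \emph{$\DD_d$ is spanned by
the words of length at most $d$}. In particular $\DD_d$ is finite-dimensional
and $\DD_0=\C$.

The filtered algebra $\DD$ has three kinds of symmetry. The group $G$ acts by
automorphisms, with derivative $A\mapsto[\eta^x,A]$. The formal transpose
$A\mapsto A^\beta$ is an anti-automorphism which negates each $\eta^x$, and so
acts on $\RR^d$ by $(-1)^d$. The real structure gives an anti-linear
automorphism $A\mapsto\overline A$, which induces the conjugation
$\phi\mapsto\overline\phi$ on $\RR$.

An \emph{equivariant quantization map} is a linear map $\bq:\RR\to\DD$ such
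that, for $\phi\in\RR^d$ and $x\in\g$,
\begin{equation}\label{eq:axioms}
\begin{array}{ll}
\text{(i)}&\bq(\phi)\text{ lies in $\DD_d$ and has symbol }\phi,\\[2pt]
\text{(ii)}&\bq(\phi)^\beta=(-1)^d\bq(\phi),\\[2pt]
\text{(iii)}&\bq(\overline\phi)=\overline{\bq(\phi)},\\[2pt]
\text{(iv)}&\bq(\mu^x)=\eta^x\ \text{ and }\
\bq(\{\mu^x,\phi\})=[\eta^x,\bq(\phi)].
\end{array}
\end{equation}
These are the axioms of \cite[\S\S4--5]{Br}; the remaining axiom there,
locality on $X_\R$, is vacuous for $\RR$. By (i), $\bq$ is bijective. For
$\phi\in\RR^j$ and $\psi\in\RR^k$ put
\[
\phi\circ\psi=\bq^{-1}\bigl(\bq(\phi)\bq(\psi)\bigr)
=\sum_{p\ge0}C_p(\phi,\psi),\qquad C_p(\phi,\psi)\in\RR^{j+k-p}.
\]
The graded equivariant star product corresponding to $\bq$ is
$\phi\star\psi=\sum_p C_p(\phi,\psi)t^p$. Axiom (ii) gives the parity relation
in
\begin{equation}\label{eq:parity}
\begin{gathered}
C_p(\phi,\psi)=(-1)^pC_p(\psi,\phi),\\
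C_0(\phi,\psi)=\phi\psi,\qquad C_1(\phi,\psi)=\tfrac12\{\phi,\psi\},
\end{gathered}
\end{equation}
and the other two formulas then follow by taking symbols of products and
commutators.

\section{The preferred star product}\label{sec_thm}

Each $\bq$ defines a representation of $\g\oplus\g$ on $\RR$ by
\[
\pi^{x,y}(\phi)=\mu^x\circ\phi-\phi\circ\mu^y .
\]
Fix a Cartan involution $\sigma$ of $\g$. It is anti-linear, and its fixed
points form the Lie algebra $\g_c$ of a maximal compact subgroup $G_c$. This
subgroup is connected and acts transitively on $X$. A hermitian form on $\RR$
is \emph{invariant} if all the operators $\pi^{x,\sigma(x)}$ are
skew-hermitian. Our forms are linear in the first variable.

\begin{thm}[{Brylinski \cite[Th.~6.1]{Br}}]\label{thm:main}
Under the hypothesis \eqref{eq:H}, equivariant quantization maps
$\bq:\RR\to\DD$ exist, and the following hold.
\begin{itemize}
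\item[(I)] For every such $\bq$, the representation $\pi$ is irreducible, and
$\RR$ carries exactly one positive definite invariant hermitian form
$\apair\cdot\cdot$ with $\apair11=1$.
\item[(II)] For exactly one $\bq$, and so for exactly one of the corresponding
star products, the spaces $\RR^d$ are mutually orthogonal under this form.
For that $\bq$ there are operators $\Lambda^x$ on $\RR$, linear in $x\in\g$,
such that
\begin{equation}\label{eq:pi}
\pi^{x,y}(\phi)=\mu^{x-y}\phi+\tfrac12\{\mu^{x+y},\phi\}+\Lambda^{x-y}(\phi).
\end{equation}
\end{itemize}
\end{thm}

We prove this in \S\S\ref{sec_form}--\ref{sec_II}, working in $\DD$ until the
last step. Any $\bq$ sends $1$ to $1$ and carries $\pi$ to the representation
$\Pi^{x,y}(A)=\eta^xA-A\eta^y$ on $\DD$. The subrepresentations of $\Pi$ are
the two-sided ideals of $\DD$. A hermitian form $\nu$ on $\DD$ is invariant
for $\Pi$ if and only if, for all $x\in\g$ and $A,B\in\DD$,
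\begin{equation}\label{eq:inv}
\nu(\eta^xA,B)=\nu(A,B\eta^{\sigma(x)})
\quad\text{and}\quad
\nu(A,\eta^xB)=\nu(A\eta^{\sigma(x)},B).
\end{equation}
Indeed, these are the parts of the skew-hermitian condition that are linear
and anti-linear in $x$. By hermitian symmetry, each of the two identities
implies the other.

\section{An invariant hermitian form on $\DD$}\label{sec_form}

Let $\Gamma$ be the space of smooth half-densities on the real manifold
underlying $X$. Under a holomorphic change of coordinates with Jacobian $J$, a
half-density is multiplied by $J^{1/2}\overline J{}^{1/2}$. Holomorphic
operators commute with the second factor. So $\DD$ acts on $\Gamma$ by the
same local formulas as on half-forms, and this action is faithful.

Define $\teta^x$ on $\Gamma$ by $\teta^xf=\overline{\eta^x\overline f}$. This
operator is anti-holomorphic, so it commutes with $\DD$, and it depends
anti-linearly on $x$. The sum $\eta^x+\teta^x$ is the Lie derivative along the
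real flow $\exp(-tx)$. For $f,g\in\Gamma$, formula \eqref{eq:eta} shows that
the density $(\eta^xf)\overline g+f(\eta^x\overline g)$ is the divergence
$\sum\partial_j(a_jf\overline g)$. Since $X$ is compact, Stokes' theorem gives
\begin{equation}\label{eq:stokes}
\int_X(\eta^xf)\,\overline g=-\int_Xf\;\overline{\teta^xg}.
\end{equation}

Let $s$ be the positive $G_c$-invariant half-density with $\int_Xs^2=1$. Then
$\teta^xs=-\eta^{\sigma(x)}s$ for $x\in\g_c$. Both sides are anti-linear in
$x$, so this holds for all $x\in\g$. Following \cite[\S8]{Br}, put
\[
\Delta(A)=As,\qquad \gamma(A,B)=\int_X\Delta(A)\,\overline{\Delta(B)} .
\]
As $\teta^x$ commutes with $\DD$, we obtain
\begin{equation}\label{eq:right}
\teta^x\Delta(A)=-\Delta(A\eta^{\sigma(x)}).
\end{equation}

\begin{lem}\label{lem:gamma}
The hermitian form $\gamma$ is invariant and positive semi-definite, and
$\gamma(1,1)=1$.
\end{lem}

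\begin{proof}
By \eqref{eq:stokes} and \eqref{eq:right},
\[
\gamma(\eta^xA,B)=-\int_X\Delta(A)\,\overline{\teta^x\Delta(B)}
=\gamma(A,B\eta^{\sigma(x)}),
\]
which is \eqref{eq:inv}. The other assertions are clear.
\end{proof}

\section{Injectivity proof for $\Delta$}\label{sec_inj}

\begin{lem}\label{lem:casimir}
Let $\fp$ be a parabolic subalgebra of $\g$. Let $M$ be a $\g$-module
generated by a vector $e\neq0$ such that
\begin{equation}\label{eq:char}
y\cdot e=\tfrac12\tr_{\g/\fp}(\ad y)\,e\qquad\text{for all }y\in\fp .
\end{equation}
Then $M$ is irreducible.
\end{lem}

\begin{proof}
Choose Cartan and Borel subalgebras $\fh\subset\fb\subset\fp$, and let
$\fp=\fl\oplus\fu$ be the Levi decomposition with $\fh\subset\fl$. Write the
half-sum of the positive roots accordingly as $\rho=\rho_\fl+\rho_\fu$. By
\eqref{eq:char}, $e$ is a highest weight vector of weight $-\rho_\fu$. So the
weights of $M$ have the form $\kappa-\rho_\fu$ with $\kappa$ in the root
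lattice, and the weight space for $\kappa=0$ is $\C e$.

Let $M'\ne0$ be a submodule. The spaces $U_k(\g)e$ coming from the standard
filtration of $U(\g)$ are finite-dimensional and $\fp$-stable, and they
exhaust $M$. So $M'$ contains a non-zero finite-dimensional $\fp$-module. By
Lie's theorem this contains a $\fb$-eigenvector $v$, say of weight
$\kappa-\rho_\fu$. Let $\alpha$ be a positive root of $\fl$. Then
$(\kappa-\rho_\fu,\alpha)\ge0$, since $v$ is a highest weight vector in a
finite-dimensional $\fl$-module. Also $(\rho_\fu,\alpha)=0$, since $\rho_\fu$
extends to a character of $\fl$. Summing over $\alpha$ gives
$(\kappa,\rho_\fl)\ge0$.

The Casimir operator acts on a highest weight vector of weight $\lambda$ by
$|\lambda+\rho|^2-|\rho|^2$. It is a scalar on $M$, so its values on $v$ and
$e$ agree. Thus
\[
0=|\kappa+\rho_\fl|^2-|\rho_\fl|^2=|\kappa|^2+2(\kappa,\rho_\fl)\ge|\kappa|^2 .
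\]
Hence $\kappa=0$, so $v\in\C e$ and $M'=M$.
\end{proof}

\begin{prop}\label{prop:inj}
The map $\Delta$ is injective, and so $\gamma$ is positive definite.
\end{prop}

\begin{proof}
Take any point $o\in X$, and let $\fp$ be the Lie algebra of its stabilizer.
Define the functional $e$ on $\Gamma$ by $e(f)=f(o)/s(o)$. The space
\[
M=\{e\circ A\mid A\in\DD\}
\]
is a $\g$-module under $x\cdot m=-m\circ\eta^x$. It is generated by $e$,
because the words span $\DD$. For $y\in\fp$, the velocity field
$\sum a_j\partial_j$ of $\exp(-ty)$ vanishes at $o$, and its linear part there
is the action of $-\ad y$ on $T_oX=\g/\fp$. So \eqref{eq:eta} gives
\[
(\eta^yf)(o)=-\tfrac12\tr_{\g/\fp}(\ad y)\,f(o).
\]
This is \eqref{eq:char}, and therefore $M$ is irreducible.

By \eqref{eq:right}, $\ker\Delta$ is stable under right multiplication by each
$\eta^x$. Hence $\{e\circ A\mid A\in\ker\Delta\}$ is a submodule of $M$. All
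its elements vanish on $s$, whereas $e(s)=1$, so this submodule is zero. In
other words, if $A\in\ker\Delta$ then $(Af)(o)=0$ for all $f\in\Gamma$. Since
$o$ was arbitrary, $A=0$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:gamma} and Proposition~\ref{prop:inj} hold for every flag
manifold. We used \eqref{eq:H} only to see that $e$ generates $M$. In general,
$M$ lies in the space of functionals $f\mapsto\sum_Ic_I(\partial^If)(o)$. The
vector fields from $\g$ span $T_oX$, so induction on the order shows that $e$
generates this whole space.
\end{remark}

\section{Proof of (I) in Theorem \ref{thm:main}}\label{sec_I}

Let $[\DD,\DD]$ be the linear span of all commutators. The identity
$[AB,C]=[A,BC]+[B,CA]$ shows that it is spanned by the commutators
$[\eta^x,A]$.

\begin{lem}\label{lem:split}
The only $\g$-invariants in $\DD$ are the constants, and
$\DD=\C\oplus[\DD,\DD]$.
\end{lem}

\begin{proof}
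If $A$ commutes with all $\eta^x$, then it commutes with the Lie derivatives
$\eta^x+\teta^x$. So $As$ is $G_c$-invariant, and by transitivity $As=cs$ for
some $c\in\C$. Proposition~\ref{prop:inj} gives $A=c$. The decomposition now
follows from the complete reducibility of the finite-dimensional $\g$-modules
$\DD_d$.
\end{proof}

Let $\T:\DD\to\C$ be the projection with kernel $[\DD,\DD]$.

\begin{lem}\label{lem:unique}
If $\nu$ is an invariant hermitian form on $\DD$ with $\nu(1,1)=1$, then
\begin{equation}\label{eq:words}
\nu(A,\eta^{y_1}\cdots\eta^{y_m})
=\T\bigl(A\,\eta^{\sigma(y_1)}\cdots\eta^{\sigma(y_m)}\bigr).
\end{equation}
Consequently $\nu=\gamma$.
\end{lem}

\begin{proof}
By \eqref{eq:inv},
$\nu(\eta^xA,1)=\nu(A,\eta^{\sigma(x)})=\nu(A\eta^x,1)$. So $\nu(\cdot,1)$
kills $[\DD,\DD]$ and must equal $\T$. Applying the second identity in
\eqref{eq:inv} $m$ times now gives \eqref{eq:words}. The same formula holds
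for $\gamma$, and the words span $\DD$.
\end{proof}

For irreducibility, let $I$ be a two-sided ideal and $0\neq A\in I$. Since
$\gamma(A,A)>0$, some word is not orthogonal to $A$. By \eqref{eq:words}, $\T$
is then non-zero on $I$. But complete reducibility gives
$I=I^\g\oplus[\g,I]$, and $\T$ kills the second summand. So $I$ contains a
non-zero invariant, that is, a non-zero constant. Thus $I=\DD$.

Transporting these facts to $\RR$ by any equivariant quantization map $\bq$
proves (I), with
\begin{equation}\label{eq:pair}
\apair\phi\psi=\gamma\bigl(\bq(\phi),\bq(\psi)\bigr).
\end{equation}

\section{Proof of (II) in Theorem \ref{thm:main}}\label{sec_II}

Let $\VV^d$ be the $\gamma$-orthogonal complement of $\DD_{d-1}$ in $\DD_d$.
Since $\gamma$ is positive definite, the symbol map $\VV^d\to\RR^d$ is
bijective. Let $\bq:\RR\to\DD$ be the sum of the inverses of these maps.

Every equivariant quantization map sends $\bigoplus_{j<d}\RR^j$ onto
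$\DD_{d-1}$. So, by \eqref{eq:pair}, it makes the grading orthogonal if and
only if it sends each $\RR^d$ into $\VV^d$, that is, if and only if it equals
$\bq$. The next lemma therefore proves both the existence of equivariant
quantization maps and the first assertion of (II).

\begin{lem}\label{lem:q}
The map $\bq$ satisfies \eqref{eq:axioms}.
\end{lem}

\begin{proof}
Axiom (i) holds by construction. The words of length less than $d$ span
$\DD_{d-1}$, so \eqref{eq:words} yields
\begin{equation}\label{eq:V}
\VV^d=\{A\in\DD_d\mid AB\in[\DD,\DD]\text{ for all }B\in\DD_{d-1}\}.
\end{equation}
Here $AB$ may be replaced by $BA$. So $\VV^d$ is stable under every
automorphism or anti-automorphism of the filtered algebra $\DD$, whether
linear or anti-linear. Hence $\bq$ intertwines each of these with the map it
induces on symbols. Taking $\beta$, conjugation and the elements of $G$, we
get (ii), (iii) and the second half of (iv). Finally $\g=[\g,\g]$ gives
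$\eta^x\in[\DD,\DD]$. As $\DD_0=\C$, \eqref{eq:V} shows that
$\eta^x\in\VV^1$, so $\bq(\mu^x)=\eta^x$.
\end{proof}

It remains to prove \eqref{eq:pi}. For $\phi\in\RR^d$ and $\psi\in\RR^k$,
invariance gives
\begin{equation}\label{eq:adj}
\apair{\mu^x\circ\phi}{\psi}=\apair{\phi}{\psi\circ\mu^{\sigma(x)}} .
\end{equation}
If $k\le d-2$ the right side vanishes, because $\psi\circ\mu^{\sigma(x)}$ has
no component of degree above $k+1$. Thus $\mu^x\circ\phi$ has no component of
degree below $d-1$, which means that $C_p(\mu^x,\phi)=0$ for $p\ge3$. Put
$\Lambda^x=C_2(\mu^x,\cdot)$. By \eqref{eq:parity},
\begin{align*}
\mu^x\circ\phi&=\mu^x\phi+\tfrac12\{\mu^x,\phi\}+\Lambda^x(\phi),\\
\phi\circ\mu^y&=\mu^y\phi-\tfrac12\{\mu^y,\phi\}+\Lambda^y(\phi).
\end{align*}
The difference of these two equations is \eqref{eq:pi}, and
Theorem~\ref{thm:main} is proved. \qed

\begin{remark}
The case $k=d-1$ of \eqref{eq:adj} reads
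$\apair{\Lambda^x(\phi)}{\psi}=\apair{\phi}{\mu^{\sigma(x)}\psi}$. This
recovers the description in \cite[Cor.~9.3]{Br} of $\Lambda^x$ as the adjoint
of multiplication by $\mu^{\sigma(x)}$.
\end{remark}

\end{document}
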